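# A short algebraic proof that the periodic curves of cubic polynomials are irreducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arfeux and Kiwi proved that the cubic polynomials with a marked critical point of exact period $p$ form an irreducible curve. We give a short, self-contained proof. It rests on Lagrange interpolation and one derivative estimate at infinity, and uses no theory of external rays, hyperbolic components or parabolic bifurcation.

## 1. Introduction

Consider the cubic polynomials
$$f(z)=z^2(z-b)+c$$
with marked critical point $0$. Let $S_p$ be the set of $(b,c)\in\mathbb C^2$ for which $0$ has exact period $p$.

**Theorem.** *For every $p\ge1$, the set $S_p$ is an irreducible algebraic curve. So is the period $p$ locus $\mathscr S_p$ in the moduli space of cubic polynomials with a marked critical point.*

The second statement follows from the first. Indeed, the moduli space is the quotient of $\mathbb C^2$ by $(b,c)\mapsto(-b,-c)$, and $\mathscr S_p$ is the image of $S_p$ under this finite map. The coordinates $(a,v)$ of [M, AK] are related to ours by $b=-3a$ and $c=v-a$.

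**Previous work.** Milnor [M] proved that $S_p$ is smooth, settled the cases $p\le 3$, and asked the general question. He also showed that exactly one end of $S_p$, the *distinguished* end, has kneading word $1^{p-1}0$. Bonifant, Kiwi and Milnor [BKM] described the ends by Puiseux series and computed the Euler characteristic.

The theorem is due to Arfeux and Kiwi [AK], and theirs is the only proof I know of. They join every end to the distinguished one by paths that cross the connectedness locus. This requires ray connections, landing theorems for parameter rays, parabolic implosion, laminations, and the classification of postcritically finite polynomials. Arithmetic methods have treated the related preperiodic curves of eventual period $1$ or $2$ [BEK, P].

**What is new.** The contribution of this paper is the proof. As in [AK], we show that every component contains the distinguished end, but we construct no paths. Instead, the coordinate ring of each component carries a nonzero $\mathbb C[b]$-linear trace with values in $\mathbb C[b]$. This trace kills every function that grows more slowly than $b^{p-1}$. If the component missed the distinguished end, explicit functions of such slow growth would span the ring, which is a contradiction.

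This argument is in Section 4. The three lemmas it needs are essentially known from [M, BKM]. We prove them directly, so that no result from dynamics is assumed.

**Notation.** Since $S_1$ is the line $c=0$, we fix $p\ge2$. Put $u_j=f^j(0)\in\mathbb Z[b,c]$. Then $u_0=0$, $u_1=c$, and
$$u_{j+1}-u_1=u_j^2(u_j-b).\tag{1}$$
For $j\ge1$, the polynomial $u_j$ is monic in $c$ of degree $3^{j-1}$. Let $F=u_p$. By the chain rule, its partial derivatives are
$$F_c=\sum_{k=0}^{p-1}\rho_k,\qquad F_b=-\sum_{k=0}^{p-1}\rho_ku_k^2,\qquad\text{where }\ \rho_k=\prod_{j=k+1}^{p-1}f'(u_j).\tag{2}$$
Empty products equal $1$.

## 2. The components are disjoint

The following lemma is Milnor's smoothness theorem [M, Theorem 5.2]. The proof uses the contraction argument of Thurston and Epstein; compare [BT].

**Lemma 1.** *The polynomials $F$, $F_b$, $F_c$ have no common zero in $\mathbb C^2$.*

*Proof.* Fix a common zero. By (2), the functional $L(h)=\sum_{k=0}^{p-1}\rho_kh(u_k)$ kills $1$ and $z^2$. Put
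$$R(z)=\sum_{k=0}^{p-1}\frac{\rho_k}{z-u_{k+1}}.$$
If $k<p-1$ and $u_{k+1}=0$, then $\rho_k=0$. So $R$ has residue $\rho_{p-1}=1$ at $0$, and $R\not\equiv0$.

Let $w$ be neither a critical value of $f$ nor one of the $u_j$. Set
$$h(z)=\sum_{f(y)=w}\frac1{f'(y)^2}\Big(\frac1{y-z}-\frac1y\Big),\qquad E(z)=h(z)f'(z)-\frac1{w-f(z)}.$$
The poles of the two terms of $E$ cancel, so $E$ is a polynomial of degree at most $2$. Also $E'(0)=0$, because $h(0)=f'(0)=0$. Hence $L(E)=0$, and
$$R(w)=L\Big(\frac1{w-f}\Big)=L(hf')=\sum_{k=0}^{p-1}\rho_kh(u_{k+1})=\sum_{f(y)=w}\frac{R(y)}{f'(y)^2}.$$
The third equality uses $\rho_kf'(u_k)=\rho_{k-1}$ for $k\ge1$, and $h(u_0)=h(u_p)=0$. The fourth uses $\sum\rho_k=0$.

Take a disc $V$ about $0$ so large that $f^{-1}(V)$ is relatively compact in $V$. The poles of $R$ are simple, so $|R|$ is area-integrable on $V$. The identity above and the change of variables $w=f(y)$ give
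$$\int_V|R|\le\int_{f^{-1}(V)}|R|<\int_V|R|,$$
a contradiction. ∎

Thus $F$ is squarefree, and the irreducible components of $\{F=0\}$ are pairwise disjoint. For each proper divisor $d$ of $p$, the curve $\{u_d=0\}$ is a union of some of these components. The set $S_p$ is the union of the remaining ones. It is nonempty, because $3^{p-1}>\sum_{1\le d<p}3^{d-1}$.

## 3. The branches at infinity

From now on $b$ is an indeterminate, and $K$ is the algebraically closed field of formal Puiseux series in $1/b$ over $\mathbb C$. If $x\in K$ has leading term $\alpha b^s$, put $|x|=2^s$, and put $|0|=0$. This absolute value is ultrametric, $|b|>1$, and every nonzero element of $\mathbb C[b]$ has absolute value at least $1$.

We write $x\sim y$ if $x=y(1+\varepsilon)$ with $|\varepsilon|<1$. On the ring $\{|x|\le1\}$, taking the constant term is a homomorphism to $\mathbb C$ with kernel $\{|x|<1\}$.

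A *branch* is a value $c\in K$ for which $0$ has exact period $p$ under $f:K\to K$. At a branch, call $u_j$ *small* if $|u_j|\le1$, and *large* if $|u_j-b|\le|b|^{-1}$. The branch is *distinguished* if $u_1,\dots,u_{p-1}$ are all large.

We will use the identity $f(x)-f(y)=(x-y)\Delta(x,y)$, where
$$\Delta(x,y)=x^2+xy+y^2-b(x+y),\qquad \Delta(x,x)=f'(x).$$

**Lemma 2.**

(a) *At any branch, each $u_j$ is small or large. If all are small, then $|u_j|<1$ for all $j$.*

(b) *There is at most one distinguished branch.*

*Proof.* (a) Let $M=\max_j|u_j|$. By (1), $|u_j|^2|u_j-b|\le M$ for all $j$. If $M>|b|$, this gives $M^3\le M$, which is absurd. So $M\le|b|$.

If $|u_j|=|b|$, the same inequality shows that $u_j$ is large. If $|u_j|<|b|$, it gives $|u_j|^2\le M/|b|$. This bound is at most $1$, and it is less than $1$ when $M\le1$.

(b) Let $(u_j)$ and $(v_j)$ be the orbits of $0$ at two distinguished branches, and let $\delta=\max_j|u_j-v_j|$. For $0<j<p$ we have $\Delta(u_j,v_j)\sim b^2$. Subtracting the two instances of (1) gives
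$$|b|^2|u_j-v_j|=|(u_{j+1}-v_{j+1})-(u_1-v_1)|\le\delta.$$
Hence $|b|^2\delta\le\delta$. So $\delta=0$, and in particular $u_1=v_1$. ∎

The growth of $F_c$ at the ends was studied in [BKM]. We need only the following lower bound.

**Lemma 3.** *At every branch, $|F_c|\ge|b|^{p-1}\,|u_1\cdots u_{p-1}|$.*

*Proof.* Since $f'(z)=z(3z-2b)$, Lemma 2(a) gives
$$|f'(u_j)|=|b|\,|u_j|\quad\text{for all }j.\tag{3}$$
So we must prove $|F_c|\ge|\rho_0|$. We use two local estimates.

**(A)** If $|x-u_j|<|u_j|$ and $|y-u_j|<|u_j|$, then $\Delta(x,y)\sim f'(u_j)$. This follows from (3), the bound $|u_j|\le|b|$, and the expansion
$$\Delta(u+s,u+t)=f'(u)+(3u-b)(s+t)+s^2+st+t^2.$$

**(B)** If $|x|,|y|\le r<|b|$, then directly from the formulas,
$$|\Delta(x,y)|\le|b|r,\qquad f(x)-u_1\sim-bx^2,\qquad f'(x)\sim-2bx.$$

*Step 1: a cycle of discs.* Put $\lambda_k=f'(u_1)\cdots f'(u_k)$, so that $\lambda_0=1$ and $\lambda_p=0$. Let $q\le p$ be the least positive integer with $|\lambda_q|\le1$. Put
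$$\sigma=-b\lambda_{q-1},\qquad r=|\sigma|^{-1}<1,$$
and, for $1\le j\le q$,
$$r_j=|b\lambda_{j-1}|\,r^2,\qquad D_j=\{z\in K:|z-u_j|\le r_j\}.$$
Then $r_q=r$, and $|u_q|=r|\lambda_q|\le r$ by (3). Hence $D_q=\{|z|\le r\}$. We have:

- By (B), $f$ maps $D_q$ into $D_1$ with Lipschitz constant $|b|r=r_1/r_q$.
- By (A), if $j<q$ and $r_j<|u_j|$, then $f$ maps $D_j$ into $D_{j+1}$ with Lipschitz constant $|f'(u_j)|=r_{j+1}/r_j$.

We claim that $r_j<|u_j|$ for all $1\le j<q$. Otherwise, take the largest $i<q$ with $|u_i|\le r_i$. By (1), (3) and the minimality of $q$,
$$|u_{i+1}-u_1|\le|b||u_i|^2\le|b||u_i|r_i=r_{i+1},\qquad r_1=r_{i+1}/|\lambda_i|<r_{i+1}.$$
Thus $D_1\subset D_{i+1}$. By the maximality of $i$, we can compose the maps above to obtain
$$f^{q-i}:D_{i+1}\to\cdots\to D_q\to D_1\subset D_{i+1},$$
with Lipschitz constant $r_1/r_{i+1}<1$. A strict contraction has at most one periodic point. But $u_1$ and $u_{i+1}$ are both periodic, and they are distinct because $0<i<p$. This proves the claim.

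It follows that $u_{lq+j}\in D_j$ for all $l\ge0$ and $1\le j\le q$. Of these discs, only $D_q$ contains $0=u_p$. So $p=nq$ for some integer $n\ge1$.

*Step 2: the leading terms do not cancel.* Put $z_l=\sigma u_{lq}$, so that $|z_l|\le1$. Let $\zeta_l\in\mathbb C$ be the constant term of $z_l$. By (A) and (B),
$$z_{l+1}-z_1=\sigma(u_{lq+q}-u_q)\sim\sigma\lambda_{q-1}(u_{lq+1}-u_1)\sim z_l^2.$$
Therefore $\zeta_{l+1}=\zeta_l^2+\zeta_1$. The equation $\zeta_n=0$ is then a monic equation for $\zeta_1$ with integer coefficients. So all the $\zeta_l$ are algebraic integers.

Again by (A) and (B), we have $f'(u_{lq+j})\sim f'(u_j)$ for $0<j<q$, and $\lambda_{q-1}f'(u_{lq})\sim2z_l$. Hence
$$\frac{\rho_{lq+j}}{\lambda_{q-1}}\sim\frac1{\lambda_j}\prod_{m=l+1}^{n-1}(2z_m)\qquad(0\le l<n,\ \ 0\le j<q).$$
All these terms have absolute value at most $1$. Those with $j>0$ have absolute value less than $1$, by the minimality of $q$. By (2), the constant term of $F_c/\lambda_{q-1}$ is therefore
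$$\sum_{l=0}^{n-1}\ \prod_{m=l+1}^{n-1}(2\zeta_m)=1+2\alpha,$$
where $\alpha$ is an algebraic integer. This is nonzero, because $-1/2$ is not an algebraic integer. (This parity argument is Gleason's; see [DH].) We conclude that $|F_c|=|\lambda_{q-1}|\ge|\rho_0|$. ∎

## 4. Proof of the theorem

Let $P\in\mathbb C[b,c]$ be an irreducible factor of $F$ that defines a component of $S_p$. Since $F$ is monic in $c$, we may take $P$ monic in $c$, of degree $N\ge1$. Write
$$F=PQ,\qquad A=\mathbb C[b,c]/(P).$$
The polynomial $Q$ has no zero on $\{P=0\}$, by Lemma 1. Neither do $u_1,\dots,u_{p-1}$, because the period is exactly $p$. By the Nullstellensatz, all of these are units of $A$.

Let $\Gamma\subset K$ be the set of the $N$ distinct roots of $P$ as a polynomial in $c$. Each $\gamma\in\Gamma$ gives a $\mathbb C[b]$-algebra homomorphism $A\to K$, written $g\mapsto g(\gamma)$. Units have nonzero images, so each $\gamma$ is a branch.

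Distinct irreducible factors of $F$ have no common root in $K$. By Lemma 2(b), it therefore suffices to prove that **$\Gamma$ contains a distinguished branch.**

*Step 1: a nonzero trace.* Each $h\in A$ is uniquely of the form $h_0+h_1c+\dots+h_{N-1}c^{N-1}$ with $h_i\in\mathbb C[b]$. Comparing coefficients of $c^{N-1}$ in the Lagrange interpolation formula gives
$$\sum_{\gamma\in\Gamma}\frac{h(\gamma)}{P_c(\gamma)}=h_{N-1}.\tag{4}$$
Let $U$ be the unit $u_1\cdots u_{p-1}/Q$ of $A$, and note that $F_c=P_cQ$ in $A$. For $g\in A$, define
$$\tau(g)=\sum_{\gamma\in\Gamma}\frac{(gU)(\gamma)}{P_c(\gamma)}=\sum_{\gamma\in\Gamma}g(\gamma)\,\frac{(u_1\cdots u_{p-1})(\gamma)}{F_c(\gamma)}.$$
By (4), $\tau$ is a $\mathbb C[b]$-linear map $A\to\mathbb C[b]$. It is nonzero, since $\tau(c^{N-1}U^{-1})=1$.

Call $g\in A$ *slow* if $|g(\gamma)|<|b|^{p-1}$ for every $\gamma\in\Gamma$. If $g$ is slow, Lemma 3 gives $|\tau(g)|<1$. Since $\tau(g)$ is a polynomial in $b$, it must be zero. Thus **the slow elements do not span $A$ over $\mathbb C[b]$.**

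*Step 2: a spanning set.* The elements $u_1=c,u_2,\dots,u_{p-1}$ generate $A$ as a $\mathbb C[b]$-algebra. By (1), they satisfy
$$u_j^3=bu_j^2+u_{j+1}-u_1\qquad(1\le j<p),$$
with $u_p=0$. These relations lower the total degree in $u_1,\dots,u_{p-1}$. So the monomials in these elements with all exponents at most $2$ span $A$ over $\mathbb C[b]$. Equivalently, $A$ is spanned by the products
$$g_1g_2\cdots g_{p-1},\qquad g_j\in\{\,1,\ \ u_j-b,\ \ u_j(u_j-b)\,\}.\tag{5}$$

Every product in (5) is slow, except possibly
$$G=(u_1-b)\cdots(u_{p-1}-b).$$
To see this, fix a branch and apply Lemma 2(a). We have $|g_j|\le1$ if $u_j$ is large, and $|g_j|\le|b|$ if $u_j$ is small. So the product has absolute value less than $|b|^{p-1}$ as soon as one $u_j$ is large. If all are small, then every $|u_j|<1$, and so $|g_j|<|b|$ unless $g_j=u_j-b$.

Now expand
$$u_1\cdots u_{p-1}=\prod_{j=1}^{p-1}\big((u_j-b)+b\big).$$
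The result is $G$ plus a $\mathbb C[b]$-linear combination of other products in (5). We may therefore replace $G$ by $u_1\cdots u_{p-1}$ and still have a spanning set.

*Step 3: conclusion.* All other members of this spanning set are slow. By Step 1, the product $u_1\cdots u_{p-1}$ is not slow. So at some $\gamma\in\Gamma$,
$$|u_1\cdots u_{p-1}|\ge|b|^{p-1}.$$
By Lemma 2(a), all of $u_1,\dots,u_{p-1}$ are large at $\gamma$. Hence $\gamma$ is distinguished, and the theorem is proved. ∎
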